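\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathbb{O}}

\title{\sc Rationality In and Beyond\\ the Separable Permutations}
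\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert, Atkinson and Vatter showed that a class of separable permutations has a rational generating function if it contains no symmetry of $\Av(231)$, and asked about the converse. We extend their theorem to all classes whose simple permutations lie in a geometric grid class. We then show that the converse fails as badly as it could: every proper subclass of the separable permutations is contained in a class of separable permutations with a rational generating function.
\end{abstract}

\section{Introduction}

The \emph{sum} $\pi\oplus\sigma$ of two permutations is obtained by placing the plot of $\sigma$ above and to the right of the plot of $\pi$. Placing it below and to the right gives the \emph{skew sum} $\pi\ominus\sigma$. The permutations generated from $1$ by these operations, together with the empty permutation $\epsilon$, are called \emph{separable}, and we denote the set of them by $\Sep$. Each permutation is uniquely a sum of nonempty sum indecomposable permutations, its \emph{sum components}, and likewise for skew sums. A separable permutation of length at least $2$ is decomposable in exactly one of the two senses.

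We write $\sigma\le\pi$, and call $\sigma$ a \emph{pattern} of $\pi$, if some subsequence of $\pi$ is order isomorphic to $\sigma$. A \emph{class} is a downset in this order. Examples are $\Sep$, the set $\Cl(\pi)$ of patterns of $\pi$, and the set $\Av(B)$ of permutations with no pattern in $B$. The minimal permutations outside a class form its \emph{basis}. Since $\Sep=\Av(2413,3142)$ has no infinite antichain, all of its subclasses are finitely based; see~\cite{AAV}. We write $[X]=\sum_{\pi\in X}x^{|\pi|}$ for the generating function of a set $X$, counting $\epsilon$ when it is present. A class $\C$ is \emph{rational} if $[\C]\in\QQ(x)$, and \emph{strongly rational} if all of its subclasses are rational.

The four symmetries of $\Av(231)$, namely $\Av(132)$, $\Av(213)$, $\Av(231)$ and $\Av(312)$, are subclasses of $\Sep$. They are counted by the Catalan numbers and so are not rational. Albert, Atkinson and Vatter~\cite{AAV} proved that every subclass of $\Sep$ containing none of them is rational. Two questions have remained.

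The first is how far separability can be relaxed. A \emph{geometric grid class} consists of the permutations that can be drawn on a fixed figure made of diagonals of some cells of a finite grid, one diagonal per cell. Such classes are strongly rational~\cite{AABRV}. Albert, Ru\v{s}kuc and Vatter~\cite{ARV} showed that their inflations by strongly rational classes are too. For a class whose simple permutations (those without nontrivial intervals) lie in a geometric grid class, they obtained a finite basis and an algebraic generating function. Brignall, Opler and Vatter~\cite{BOV}, having proved a related result on linear clique-width, recently suggested that the theorem of~\cite{AAV} might extend to this setting. It does.

\begin{theorem}\label{thm-geom}
Suppose that the simple permutations of the class $\C$ lie in a geometric grid class, as happens in particular when they are finite in number. Then $\C$ is strongly rational if and only if it contains no symmetry of $\Av(231)$.
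\end{theorem}

The second and harder question, posed in~\cite[Section 5]{AAV}, is whether a rational subclass of $\Sep$ can contain $\Av(231)$. Its authors knew of no finitely based rational class at all that contains $\Av(231)$. Albert, Brignall and Vatter~\cite{ABV} later showed that every class omitting some permutation has a rational superclass. They correct the enumeration one length at a time using an infinite antichain, which cannot be done inside $\Sep$. We answer the question with an explicit example (Proposition~\ref{prop-example}). Our main result is that no proper subclass of $\Sep$, however large, forces its separable superclasses to be nonrational.

\begin{theorem}\label{thm-main}
Every proper subclass of $\Sep$ is contained in a rational subclass of $\Sep$. This subclass is finitely based, and may be taken to be sum closed.
\end{theorem}

As $\Sep$ itself is not rational, the word ``proper'' cannot be removed.

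\section{Branching and Strong Rationality}

The substitution decomposition~\cite{AA} associates a tree of intervals to each nonempty permutation. The leaves are the entries. An internal node is a \emph{sum node}, whose children are its sum components, a \emph{skew node}, whose children are its skew components, or a \emph{simple node}, which is the inflation of a simple permutation of length at least $4$ by its children. Give the leaves \emph{rank} $0$. Give every other node the greatest rank of a child, increased by $1$ if two or more children attain it. The rank of a permutation is that of the root, that is, the Horton--Strahler number of the tree. The following argument is similar to the one used for graphs in~\cite{BOV}.

\begin{proposition}\label{prop-rank}
If a class contains no symmetry of $\Av(231)$, then its members have bounded rank.
\end{proposition}

\begin{proof}
Let $O_1(\sigma,\tau),\dots,O_4(\sigma,\tau)$ denote
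\[
1\ominus(\sigma\oplus\tau),\quad (\sigma\oplus\tau)\ominus1,\quad 1\oplus(\sigma\ominus\tau),\quad (\sigma\ominus\tau)\oplus1,
\]
and set $\alpha^i_0=1$ and $\alpha^i_{n+1}=O_i(\alpha^i_n,\alpha^i_n)$. Each nonempty member of $\Av(231)$ is $(1\ominus\sigma)\oplus\tau$ with $\sigma,\tau\in\Av(231)$, and so by induction is a pattern of some $\alpha^1_n$. By symmetry, our class omits some $\alpha^i_{n_i}$ for each $i$. We show by induction on $\sum n_i$ that a permutation $\pi$ of rank at least $3\sum n_i$ contains one of the $\alpha^i_{n_i}$.

This is trivial if some $n_i$ is $0$. Otherwise write $3\sum n_i=r+3$. Some grandchild of the root has rank at least $r+1$, so some node $v$ of depth at least $2$ has two children $\sigma,\tau$ of rank at least $r$. Either one of the parent and grandparent of $v$ is a simple node, or one is a sum node and the other a skew node. In both cases some entry outside $v$ forms inversions with all of $v$, and another forms noninversions with all of $v$. Hence $\pi$ contains $O_i(\sigma,\tau)$ for some $i$. Apply induction to $\sigma$ and $\tau$ with $n_i$ lowered by $1$. Either one of them contains $\alpha^j_{n_j}$ for some $j\ne i$, or both contain $\alpha^i_{n_i-1}$ and so $\pi$ contains $\alpha^i_{n_i}$.
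\end{proof}

We need one fact about a geometric grid class $\G$. It has an encoding by words over a finite alphabet in which letters correspond to entries, and each subword encodes the pattern formed by the corresponding entries, with the same correspondence. This encoding restricts to a bijection from a regular language to the simple permutations of $\G$~\cite[Theorem 9.1]{AABRV}. The types used below are an instance of the query-complete sets of Brignall, Huczynska and Vatter~\cite{BHV}.

\begin{proof}[Proof of Theorem~\ref{thm-geom}]
The condition is clearly necessary. The hypotheses pass to subclasses, so for sufficiency we need only show that $\C$ is rational. Let $\G$ be a geometric grid class containing its simple permutations. By~\cite{ARV}, there is a bound $b\ge2$ on the lengths of the basis elements of $\C$. The \emph{type} of a permutation records its patterns of length at most $b$ and the kind of node at its root. Let $\D$ be the set of nonempty permutations whose simple nodes are all inflations of simple permutations of $\G$, and let $f_{T,r}$ count the members of $\D$ of type $T$ and rank $r$. By Proposition~\ref{prop-rank}, the nonempty members of $\C$ are counted by a finite sum of these series. We prove them rational by induction on $r$, the case $r=0$ being trivial.

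A member of $\D$ of positive rank is uniquely described by a word with a member of $\D$ attached to each letter. For a simple root the word comes from the regular language above. For a sum root it consists of two or more copies of a new letter, and the attached permutations must be sum indecomposable; skew roots are similar. Decorate each letter with the type and rank of its attached permutation. The set of subwords of length at most $b$ of the decorated word determines the type and rank of the result. Therefore the decorated words yielding type $T$ and rank $r$ form a regular language over a finite alphabet.

Each of these words has at least two letters, at most one of which has rank $r$. Thus the vector $\mathbf f=(f_{T,r})_T$ satisfies $\mathbf f=M\mathbf f+\mathbf v$, where the entries of $M$ and $\mathbf v$ are rational expressions in the series of lower rank, and $M$ vanishes at $x=0$. It follows that $\mathbf f$ is rational.
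\end{proof}

From now on all classes are subclasses of $\Sep$. We use freely the following results of~\cite[Section 3]{AAV}. Strong rationality is preserved by finite unions, by the operation $\C\oplus\D=\{\pi\oplus\sigma:\pi\in\C,\ \sigma\in\D\}$, and by closure under sums or under skew sums. Moreover, the sum indecomposable members of a strongly rational class have a rational generating function.

\section{Corners and a First Example}

Fix four classes $\C_{SW},\C_{NE},\C_{NW},\C_{SE}$, the \emph{corners}, and a class $\Z$ containing all of them and the permutation $1$. The class \emph{generated} from $\Z$ is its closure under the operations
\[
\pi\mapsto\C_{SW}\oplus\pi,\qquad \pi\mapsto\pi\oplus\C_{NE},\qquad \pi\mapsto\C_{NW}\ominus\pi,\qquad \pi\mapsto\pi\ominus\C_{SE}.
\]
Call a permutation \emph{irreducible} if it is sum decomposable with first sum component outside $\C_{SW}$ and last outside $\C_{NE}$, or if it is skew decomposable with first skew component outside $\C_{NW}$ and last outside $\C_{SE}$. Let $c_{SW},c_{NE}$ count the sum indecomposable members of the first two corners, and $c_{NW},c_{SE}$ the skew indecomposable members of the other two. The next formula is a variant of the enumeration of $\X$-inflations in~\cite{AAV}.

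\begin{proposition}\label{prop-corners}
The class $\Y$ generated from $\Z$ has the same irreducible members as $\Z$. If these have generating function $g$, then
\[
[\Y]=1+\frac{x+g-c_{SW}c_{NE}-c_{NW}c_{SE}}{(1-c_{SW})(1-c_{NE})+(1-c_{NW})(1-c_{SE})-1}.
\]
\end{proposition}

\begin{proof}
An operation with two nonempty operands never produces an irreducible permutation, which proves the first claim. By inclusion--exclusion, the sum decomposable members of $\Y$ that are not irreducible are counted by $(c_{SW}+c_{NE})([\Y]-1)-c_{SW}c_{NE}[\Y]$. Adding the analogous skew expression and $1+x+g$ gives $[\Y]$. Now solve.
\end{proof}

For a nonempty class $\G\subseteq\Av(231)$, let $\Gamma(\G)$ consist of all sums of permutations $1\ominus\gamma$ with $\gamma\in\G$. Since the sum indecomposable members of $\Av(231)$ are the permutations $1\ominus\gamma$ with $\gamma\in\Av(231)$, this is a subclass of $\Av(231)$. Its generating function is $1/(1-x[\G])$. Now take $\G=\Av(132,231,321)$, which has $n$ members of each length $n\ge1$. Let $\N$ be generated from $\Av(231)$ with corners
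\[
\C_{SW}=\Gamma(\Gamma(\G)),\qquad \C_{NE}=\Gamma(\G),\qquad \C_{NW}=\{\epsilon,1\},\qquad \C_{SE}=\Av(21).
\]
Let $\N^{-1}$ consist of the inverses of the members of $\N$, and let $\M$ be the sum closure of $\Av(231)\cup\Av(312)$.

\begin{proposition}\label{prop-example}
The class $\M\cup\N\cup\N^{-1}$, which contains $\Av(231)$, is rational.
\end{proposition}

\begin{proof}
Write $\equiv$ for equality modulo $\QQ(x)$. Put $y=x[\Av(231)]$, so that $y(1-y)=x$, and put $d=x/(1-x)$ and $\Delta=1-4x-d^2$. The sum indecomposable permutations common to $\Av(231)$ and $\Av(312)$ are the decreasing ones, so
\[
[\M]=\frac1{1-2y+d}=\frac{1-2y-d}{\Delta}\equiv-\frac{2y}{\Delta}.
\]
For $\N$ we have $c_{NE}=x+d^2$ and $c_{SW}=x/(1-c_{NE})$, whence $(1-c_{SW})(1-c_{NE})=\Delta+2x$. Also $(1-c_{NW})(1-c_{SE})=1-2x$, so the denominator in Proposition~\ref{prop-corners} is $\Delta$. The irreducible members of $\Av(231)$ are all sum decomposable, and
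\[
g=\frac{(y-c_{SW})(y-c_{NE})}{1-y}\equiv\frac{\Delta+2x}{1-y}+(1-y)\equiv\frac{\Delta+x}{x}\,y.
\]
Hence $[\N]\equiv[\Av(231)]+y/\Delta$.

The permutations $231\oplus231$, $213\ominus213$ and $132\ominus132$ are irreducible and contain $231$, so they lie outside $\N$. Thus $\N$ contains none of $\Av(312)$, $\Av(132)$ and $\Av(213)$. Consequently $\N\cap\N^{-1}$ and $\N\cap\Av(312)$ are strongly rational. The members of $(\M\cap\N)\setminus\Av(231)$ are precisely the permutations $\sigma\oplus\iota\oplus\sigma'$ with $\sigma\in\C_{SW}$, $\sigma'\in\C_{NE}$, and $\iota$ a sum indecomposable member of $\N\cap\Av(312)$ that contains $231$. Therefore $[\M\cap\N]\equiv[\Av(231)]$. Since $\M$ is closed under inversion,
\[
[\M\cup\N\cup\N^{-1}]\equiv[\M]+2\bigl([\N]-[\M\cap\N]\bigr)\equiv0.\qedhere
\]
\end{proof}

\section{Adjustable Classes}

The example depends on two denominators agreeing exactly. To prove Theorem~\ref{thm-main} we replace this coincidence by a construction in which generating functions can be adjusted freely within a small tolerance.

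Let $\rho=3-2\sqrt2$. The sum indecomposable separable permutations, and equally the skew indecomposable ones, are counted by the small Schr\"oder numbers:
\[
I=\sum_{j\ge1}s_jx^j=\frac{1+x-\sqrt{1-6x+x^2}}4.
\]
We have $s_j/s_{j+1}\to\rho$ and $I(\rho)=1-1/\sqrt2$. The series $[\Sep]=1/(1-I)$ also converges at $\rho$, and $\Sep$ has at most $6^j$ members of length $j$.

Let $I_L$ be the truncation of $I$ at degree $L$. Let $\W_L$ be the class of separable permutations whose sum components have length at most $L$. It is strongly rational, with generating function $W_L=1/(1-I_L)$. The positive root $\xi_L$ of $I_L=1$ exceeds $\rho$ and tends to $\rho$ as $L\to\infty$.

For a Laurent series $f=\sum f_jx^j$ put $\|f\|_r=\sum|f_j|r^j$. This norm is submultiplicative. If $r<1$, an \emph{integer} series of norm less than $r^j$ has no terms of degree $j$ or below. Throughout this section $\xi=\xi_{L_0}<1$ for a fixed $L_0\ge2$. We abbreviate $\|f\|_\xi$ to $\|f\|$, and call $f_j\xi^j$ the \emph{weight} of $f$ in degree $j$.

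For a sum indecomposable permutation $\iota$, the \emph{left} and \emph{right quotients} of a class $\B$ are $\iota\backslash\B=\{\beta:\iota\oplus\beta\in\B\}$ and $\B/\iota=\{\beta:\beta\oplus\iota\in\B\}$. As $\B$ is finitely based, these subclasses depend only on the patterns of $\iota$ of bounded length, so there are finitely many of them. For any classes $\V$ and $\B$,
\begin{equation}\label{eq-cut}
[\V\oplus\B]=[\V][\B]-\sum_\iota x^{|\iota|}[\V/\iota][\iota\backslash\B].
\end{equation}
Indeed, the places at which the sequence of sum components of a member of $\V\oplus\B$ can be cut into a member of $\V$ and a member of $\B$ are consecutive. The right side counts these places and subtracts the adjacent pairs among them.

Like the construction of~\cite{ABV}, the next one selects members of an antichain. Here the antichain must be finite, and the main task is to offset the contribution of the permutations below it.

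\begin{proposition}\label{prop-adjust}
Fix a nonempty class $\B\subsetneq\Sep$ and a list $\A_1,\dots,\A_d$ of subclasses of $\B$ which includes $\B$ and its nonempty left quotients. Fix $N\ge d$ and nonzero power series $u_1,\dots,u_N$ of finite norm with nonnegative integer coefficients. For large $n$, put $L=\lceil\log^2n\rceil$. Then there are a series $H\in\ZZ[x]W_{L_0}+\ZZ[x]W_L$ and polynomials $f^0_1,\dots,f^0_N\in\ZZ[x]$, of degree $O(L)$ and norm $2^{O(L)}$, with $f_i^0=0$ for $i>d$, such that the following holds.

Let $\A_{d+1},\dots,\A_N$ be any subclasses of $\B$, and let $f_i,g_i\in\ZZ[x]$ have degree at most $n$ and satisfy
\[
\|f_i-f_i^0\|\le2^{-\log^3n},\qquad\|g_i-u_i\|\le2^{-\log^3n}.
\]
Then there is a class $\E$ with $\B\subseteq\E\subseteq\Sep$ and
\[
[\E]=\sum_{i=1}^N(W_Lf_i+Hg_i)[\A_i].
\]
Its sum indecomposable members are those of $\B\cup\W_L$ and one more, of length $L+1$.
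\end{proposition}

\begin{proof}
Write $R=W_{L_0}$ and $W=W_L$. Since $R=1+I_{L_0}R$ and $I_{L_0}(\xi)=1$, each weight of $R$ from degree $L_0$ onward is a convex combination of earlier ones. Hence all its weights lie in $[\kappa,1]$ for a constant $\kappa>0$.

\emph{The construction.} Fix a separable $\nu\notin\B\cup\W_{L_0}$. Choose distinct separable permutations $\nu_0,\dots,\nu_{2n}$ of the form $\nu\ominus\sigma$, with a common length $t=O(\log n)$. They are sum indecomposable. A \emph{label} is a permutation $\omega\oplus\nu_{|\omega|}$ of length at most $2n$ with $\omega\in\W_{L_0}$. An embedding of one label in another must match their last components, so the labels form an antichain. Their generating function has weight at least $\kappa\xi^t=n^{-O(1)}$ in each degree in $[t,2n]$. The class $\T$ of proper patterns of labels contains no label, and $\|[\T]\|\le(2n+1)6^{t+1}=n^{O(1)}$. For large $n$ all labels lie in $\W_L$.

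Choose a sum indecomposable separable $\mu\notin\B$ of length $L+1$. To each label $\zeta$ assign a class $\V_\zeta$ from among $\emptyset,\{\epsilon\},\W_{L_0},\W_L$, and an index $i(\zeta)$. Set
\[
\E=(\W_L\oplus\B)\ \cup\ (\W_L\oplus\mu\oplus\T\oplus\B)\ \cup\ \bigcup_\zeta\bigl(\V_\zeta\oplus\mu\oplus\zeta\oplus\A_{i(\zeta)}\bigr).
\]
Deleting an entry of $\mu$ leads to the first set, and deleting an entry of $\zeta$ leads to the second. So $\E$ is a class, and its sum indecomposable members are as stated.

No member of the first set has $\mu$ as a component. In the other sets, $\mu$ is the first component longer than $L$. In $\zeta\oplus\beta$ with $\beta\in\B$, the label ends at the last component outside $\B$. Thus $\zeta$ can be recovered, and $\zeta\oplus\beta\notin\T\oplus\B$. The union is therefore disjoint and
\[
[\E]=[\W_L\oplus\B]+x^{L+1}\Bigl(W[\T\oplus\B]+\sum_\zeta x^{|\zeta|}[\V_\zeta][\A_{i(\zeta)}]\Bigr).
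\]
By~\eqref{eq-cut}, $[\W_L\oplus\B]=W\sum b_i[\A_i]$ and $[\T\oplus\B]=\sum h_i[\A_i]$ for integer polynomials $b_i,h_i$ which vanish for $i>d$. Here $b_i$ has degree at most $L$ and norm $2^{O(L)}$, while $h_i$ has degree at most $2n$ and norm $n^{O(1)}$. We can therefore arrange that
\begin{equation}\label{eq-E}
[\E]=\sum_i\Bigl(Wb_i+x^{L+1}\bigl(Wh_i+Q_i+RP_i+WP_i'\bigr)\Bigr)[\A_i]
\end{equation}
for any polynomials $Q_i,P_i,P_i'$ with nonnegative integer coefficients, supported in $[t,2n]$, whose total weight in each degree is at most $\kappa\xi^t$. We choose these for one index $i$ at a time.

\emph{Lowering the degree of $h_i$.} Let $M=\Theta(L)$ be least such that $7^L\xi^M\le2^{-L}$. Divide by $1-I_L$, working down from degree $2n$ and rounding each leading coefficient up to a multiple of $s_L$. This gives integer polynomials $Q^*$, supported in $[M,2n-L]$, and $P^*$, supported in $[M+L,2n]$ with coefficients in $[0,s_L)$, such that
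\[
h_i^*=h_i+P^*+(1-I_L)Q^*
\]
has degree less than $M+L$. If $h_i=0$ then all of these vanish. The weights of $P^*$ are at most $2^{-L}$.

To bound $Q^*$, note that $s_{L-j}/s_L\to\rho^j$ for each $j$, and that $s_{L-j}/s_L=O(r^j)$ uniformly in $L$ for any fixed $r\in(\rho,\xi)$. Hence
\[
\frac{I_L(x)-1}{s_Lx^L}\longrightarrow\frac1{1-\rho/x}\qquad\text{uniformly for }|x|\ge\xi.
\]
For large $L$ this gives $|1-I_L(x)|\ge s_L\xi^L/3=2^{\Omega(L)}$ in that region. The Laurent expansion of $h_i^*/(1-I_L)$ there has only terms of degree less than $M$. So in degrees $M$ and above, $Q^*$ agrees with the Laurent expansion of $-(h_i+P^*)/(1-I_L)$. By Cauchy's estimate on $|x|=\xi$, the weights of $Q^*$ have absolute value at most $n^{O(1)}2^{-\Omega(L)}=2^{-\Omega(L)}$. It follows that $f_i^0=b_i+x^{L+1}h_i^*$ has the required degree and norm. It does not depend on the $f_j$, the $g_j$, or $\A_{d+1},\dots,\A_N$.

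\emph{Making the coefficients nonnegative.} The weights of $R(g_i-u_i)$ are at most $2^{-\log^3n}$ in absolute value, and they vanish in any fixed degree once $n$ is large. So for some constant $C$ the weights of $Rg_i$ lie in $[0,C]$, and from the order of $u_i$ onward they exceed a positive constant.

For $m\le n/2$, let $Q^{(m)}$ be the truncation of $x^mRg_i$ at degree $2n-L$, and let $P^{(m)}=x^mg_i-(1-I_{L_0})Q^{(m)}$. Then $P^{(m)}$ is the part of $I_{L_0}Q^{(m)}$ above degree $2n-L$. Both polynomials are therefore supported in $[m,2n]$ with weights in $[0,C\xi^m]$, and
\[
Q^{(m)}+RP^{(m)}=x^mRg_i,\qquad Q^{(m)}+W\bigl(P^{(m)}+(I_L-I_{L_0})Q^{(m)}\bigr)=x^mWg_i.
\]
Take the least $m\ge t$ with $4NC\xi^m\le\kappa\xi^t$, so that $m=O(\log n)$, and put
\begin{align*}
Q_i&=Q^{(m)}+Q^{(M)}+Q^*,\qquad P_i=P^{(m)},\\
P_i'&=P^{(M)}+(I_L-I_{L_0})Q^{(M)}+P^*+x^{-L-1}(f_i-f_i^0).
\end{align*}

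Only two terms can have negative coefficients. The first, $Q^*$, is dominated by $Q^{(m)}$, whose weights on $[M,2n-L]$ are at least $n^{-O(1)}$. The second, $x^{-L-1}(f_i-f_i^0)$, has norm $2^{-\Omega(\log^3n)}$, so it is supported between degrees $\Omega(\log^3n)$ and $n$. It is dominated by $(I_L-I_{L_0})Q^{(M)}$, whose weights in that range are at least $2^{-O(L)}$.

Summed over all $i$, the terms $Q^{(m)}$ and $P^{(m)}$ use at most half of the allowance $\kappa\xi^t$, and all other terms have weights $2^{-\Omega(L)}$. So our choice is admissible for large $n$. Substituting it in~\eqref{eq-E} gives the result, with $H=x^{L+1}(x^mR+x^MW)$.
\end{proof}

Let $\OO$ be the ring of integer power series with radius of convergence greater than $\rho$, and let $\Lambda=\OO\cap\QQ(x)$. If a set of separable permutations has a rational generating function, then this function is bounded for $|x|\le\rho$ and so lies in $\Lambda$. By Fatou's lemma~\cite{Fatou}, a rational power series with integer coefficients is a quotient of coprime integer polynomials in which the denominator has constant term $1$. Such denominators can be cleared at very little cost.

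\begin{proposition}\label{prop-theta}
Fix $x_0>\xi$. Suppose that $D\in\ZZ[x]$ has constant term $1$, degree $O(\sqrt n)$, and no zeros in $|x|<x_0$. Then for large $n$ there is $\theta\in D\,\ZZ[x]$ of degree at most $n/2$ with $\|\theta-1\|\le2^{-\Omega(n)}$.
\end{proposition}

\begin{proof}
Let $\theta$ be $D$ times the truncation of $1/D$ at degree $\lfloor n/3\rfloor$, and fix $r\in(\xi,x_0)$. Splitting $D$ into linear factors shows that $\|D\|\le2^{\deg D}$ and $\|1/D\|_r\le(1-r/x_0)^{-\deg D}$. Finally, $\|\theta-1\|\le\|D\|\,\|1/D\|_r\,(\xi/r)^{n/3}$.
\end{proof}

We apply Proposition~\ref{prop-adjust} twice. The first application supplies denominators.

\begin{proposition}\label{prop-span}
Every member of $\Lambda$ is a $\ZZ[x,1/x]$-linear combination of generating functions of strongly rational subclasses of $\Sep$.
\end{proposition}

\begin{proof}
Let $\V$ and $\V'$ be strongly rational, and let $\nu$ be a sum indecomposable separable permutation outside both. Then
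\[
x^{|\nu|}[\V][\V']=[\V\oplus\Cl(\nu)\oplus\V']-[\V\oplus(\Cl(\nu)\setminus\{\nu\})\oplus\V'].
\]
So the combinations form a ring. It suffices to show that this ring contains $1/D$ whenever $D\in\ZZ[x]$ has constant term $1$ and no zeros in $|x|\le\rho$.

Choose $\xi$ close enough to $\rho$ that Proposition~\ref{prop-theta} gives a $\theta$ for $D$. Apply Proposition~\ref{prop-adjust}, for large $n$, with $\B=\{\epsilon\}$, $N=d=1$ and $u_1=1$. Put $h=2-x+I_L+x^{L+1}$, and take
\[
f_1=\theta f_1^0+(1-\theta)(1-I_L)h,\qquad g_1=\theta.
\]
These satisfy the degree and norm conditions. The resulting class $\E$ lies in $\W_{L+1}$, so its skew closure $\E'$ is strongly rational. The skew indecomposable members of $\E$ are $1$ and the sum decomposable members, so they are counted by $x+[\E]-1-I_L-x^{L+1}$. Hence
\[
1=[\E']\,(h-[\E])=[\E']\,\theta\,(h-W_Lf_1^0-H).
\]
Dividing by $D$ shows that $1/D$ lies in the ring.
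\end{proof}

The second application turns approximate cancellation into exact cancellation. In it, $\delta$ should be thought of as extracting the irrational part of a series. The hypothesis asks for subclasses whose irrational parts are very large and of opposite signs. The \emph{degree} of a rational function is the larger of the degrees of its numerator and denominator in lowest terms.

\begin{proposition}\label{prop-cancel}
Let $\B,\A_1,\dots,\A_d$ be as in Proposition~\ref{prop-adjust}, and let $\A_k^+,\A_k^-$ be two sequences of subclasses of $\B$. Let $\delta$ be a $\QQ(x)$-linear map into $\QQ((x))$, defined on the generating functions of all these classes. Suppose that for large $k$ the ratios
\[
q_{i,k}=\frac{\delta[\A_i]}{\delta[\A_k^+]},\qquad q_k^-=\frac{\delta[\A_k^-]}{\delta[\A_k^+]}
\]
lie in $\Lambda$ and have degree $O(k)$. Suppose also that there are $x_0>\rho$ and a nonzero $u\in\OO$ with nonnegative coefficients such that $\|q_{i,k}\|_{x_0}$ and $\|q_k^-+u\|_{x_0}$ tend to $0$ exponentially in $k$.

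Then for every $\ZZ[x,1/x]$-linear combination $h$ of the $[\A_i]$ there is a class $\E$ with $\B\subseteq\E\subseteq\Sep$ and $\delta[\E]=\delta h$, which has only finitely many sum indecomposable members outside $\B$.
\end{proposition}

\begin{proof}
Choose $\xi<x_0$ with $\|u\|$ finite. Let $k$ be large and $n=k^2$. Let $\theta$ be given by Proposition~\ref{prop-theta} for the product of the denominators of $q_{1,k},\dots,q_{d,k},q_k^-$. Apply Proposition~\ref{prop-adjust} with $N=d+2$, $\A_{d+1}=\A_k^-$, $\A_{d+2}=\A_k^+$, $u_1=\dots=u_{d+1}=1$ and $u_{d+2}=u$. Write $h=\sum_{i\le d}h_i[\A_i]$ and $r_i=f_i^0-(1-I_L)h_i$, and take
\begin{align*}
f_i&=f_i^0+(\theta-1)r_i\quad(i\le d), & f_{d+1}&=0, & f_{d+2}&=-\theta\sum_{i\le d}r_iq_{i,k},\\
g_i&=\theta\quad(i\le d), & g_{d+1}&=\theta, & g_{d+2}&=-\theta\Bigl(q_k^-+\sum_{i\le d}q_{i,k}\Bigr).
\end{align*}
These are integer Laurent polynomials of degree at most $n/2+O(k)\le n$. Since $\|r_i\|=2^{O(\log^2k)}$, every $f_i-f_i^0$ and $g_i-u_i$ has norm $2^{-\Omega(k)}\le2^{-\log^3n}$. In particular no negative powers of $x$ occur, so the choice is allowed. By construction $\sum g_i\delta[\A_i]=0$ and $\sum f_i\delta[\A_i]=(1-I_L)\delta h$. Hence $\delta[\E]=\delta h$.
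\end{proof}

\section{Proof of the Main Result}

For a sum closed class $\U$, let $\J(\U)$ be the smallest skew closed class $\J\supseteq\U$ with $\U\oplus\J\oplus\U\subseteq\J$. We shall exhaust $\Sep$ by alternating this operation with its mirror image. Restoring rationality after each step means that we never face more than one square root.

\begin{proposition}\label{prop-step}
There is a constant $L^*$ such that, whenever $\U$ is a rational sum closed class with $\W_{L^*}\subseteq\U\subseteq\Sep$, the class $\J(\U)$ is contained in a rational skew closed subclass of $\Sep$.
\end{proposition}

\begin{proof}
\emph{The quadratic equation.} A permutation lies in $\J=\J(\U)$ if and only if its sum components lie in $\J$ and at most one of them lies outside $\U$. As $\U$ is rational, $\U\ne\Sep$. Hence $\J\ne\Sep$, and also $\J\ne\U$, since $\U$ cannot be skew closed.

Let $p$ and $c\ne0$ count the sum indecomposable members of $\U$ and of $\J\setminus\U$. Let $e_0$ and $e$ count the skew indecomposable members of $\U$ and of $\J$. Put $a=1-p$ and $w=a^{-2}-1$. Then $p,e_0,w\in\Lambda$, and
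\[
e_0=x+\frac{p^2}a,\qquad e=e_0+wc,\qquad p+c=x+\frac{e^2}{1-e}.
\]
Eliminating $c$ gives
\[
e^2-(1+x-2p)e+x-p^2=0.
\]
If $e$ is rational then so is $[\J]=1/(1-e)$, and we are done. Otherwise $K=\QQ(x,e)$ is quadratic over $\QQ(x)$. Denote its conjugation by a bar and put $\delta g=\bar g-g$. This map is $\QQ(x)$-linear with kernel $\QQ(x)$, and ratios of its nonzero values are rational. Define
\[
\varphi=1-e,\qquad\psi=\bar\varphi=e+2p-x,\qquad z=w\bar c=1-e_0-\psi,
\]
and note that $\varphi\psi=1-a^2$ and $z-wc=\varphi-\psi$.

At $x=\rho$, each of $p,e_0,e$ is less than $I(\rho)=1-1/\sqrt2$. So $w(\rho)<1$ and $\psi(\rho)<3I(\rho)-\rho=1/\sqrt2$. All five series have nonnegative coefficients. Thus $\varphi-\psi=1-e-\psi$ has no zeros in the closed disc $|x|\le\rho$. Its square is the discriminant, which lies in $\Lambda$, so it is analytic on a larger disc. Consequently $e,c,\psi\in\OO$. Moreover $a$, $z$ and $\varphi-\psi$ are units of $\OO$ whose inverses have nonnegative coefficients. The series
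\[
\alpha=\frac{w\psi}a,\qquad\eta=\frac{wc}z,\qquad\lambda=\alpha\eta,\qquad u=\frac{wc}{\varphi-\psi}
\]
are therefore nonzero members of $x\OO$ with nonnegative coefficients, and $\alpha(\rho),\eta(\rho)<1$.

We claim that if $L^*$ is large enough, then $1+\alpha(1-\eta)$ has no zero in the closed disc, and so is a unit of $\OO$. Otherwise there is a sequence of classes $\U\supseteq\W_L$, with $L\to\infty$, having such zeros converging to a point $x^*$. Along it, $p,e_0,e\to I$ and $c\to0$ uniformly on the closed disc. With $w_\infty=(1-I)^{-2}-1$, it follows that $\alpha\to w_\infty^2$ and $z\to(1-I)(1-w_\infty)$ uniformly. At a zero we have $|1+\alpha|=|\alpha\eta|<1$, while $w_\infty(\rho)=1$, so $x^*\ne\rho$. Since $w_\infty$ has positive coefficients in all positive degrees, $|w_\infty(x^*)|<1$. But then $z$ stays away from $0$ at the zeros, so $\eta\to0$ there and $1+w_\infty(x^*)^2=0$. This contradiction proves the claim.

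\emph{Two larger classes.} Take corners $\C_{SW}=\C_{NW}=\C_{SE}=\J$ and $\C_{NE}=\U$, and let $\X$ be generated from $\J$. It has no irreducible members. If $\sigma\in\J\setminus\U$ is sum indecomposable, then $\sigma\oplus\sigma\in\X\setminus\J$, so $(\sigma\oplus\sigma)\ominus(\sigma\oplus\sigma)$ is irreducible and lies outside $\X$. Let $\mu$ be a minimal pattern of it outside $\X$. Then $\mu$ is skew decomposable, and by minimality it is irreducible. Let $\Y$ be generated from the class $\X\cup\{\mu\}$. It omits the irreducible permutation $\mu\oplus\mu$. Proposition~\ref{prop-corners} gives
\[
[\X]=1+\frac{x-p(p+c)-e^2}D,\qquad[\Y]=[\X]+\frac{x^{|\mu|}}D,
\]
where $D=a(a-c)+\varphi^2-1=\varphi(\varphi-\psi)-ac$. Since $[\Y]-[\X]$ converges on the closed disc and $D(0)=1$, the series $D$ is a unit of $\OO$. Also
\[
\bar D=-\psi(\varphi-\psi)-\frac{az}w=-\frac{az}w\bigl(1+\alpha(1-\eta)\bigr),
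\]
so $1/\bar D\in w\OO$. As $\bar c=z/w$, the series $[\X]$ and $[\Y]$ and their conjugates all lie in $\OO$.

A member of $\Y$ has at most one sum component outside $\J$, and all components after that one lie in $\U$. Conversely, every sum of sum indecomposable members of $\Y$ with this property lies in $\Y$. So the only left quotients of $\Y$ are $\Y$, $\U$ and $\emptyset$. Furthermore, if $y$ counts the sum indecomposable members of $\Y$, then $[\Y]=\bigl(1+(y-p-c)/a\bigr)/(a-c)$, that is,
\begin{equation}\label{eq-y}
y=p+c+a\bigl((a-c)[\Y]-1\bigr).
\end{equation}

\emph{Subclasses of opposite signs.} A \emph{sum layer} is an operation $\pi\mapsto\sigma\oplus\pi\oplus\sigma'$ in which the sum components of $\sigma$ lie in $\J$ and $\sigma'\in\U$. A \emph{skew layer} is an operation $\pi\mapsto\sigma\ominus\pi\ominus\sigma'$ with $\sigma,\sigma'\in\J$. In both cases $\sigma$ and $\sigma'$ are not both empty. Apply to $\mu$ a sequence of layers of alternating kinds. Since $\mu$ is irreducible, sum indecomposable and outside $\J$, the sequence can be recovered from the result by repeatedly stripping components in $\J$ from both ends.

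A \emph{defect} is a sum component of $\sigma$, in a sum layer, that lies outside $\U$. A skew layer is \emph{wide} if $\sigma'$ has a skew component outside $\U$. Let $\A_k^+$ consist of $\X$ and the results of all sequences with at most $k$ defects and no wide layer. Define $\A_k^-$ in the same way, except that wide layers are permitted as long as no defect has yet been added.

These sets are subclasses of $\Y$. Deleting an entry of $\mu$ leads into $\X$. Deleting an entry of a defect leaves a member of $\J$, which contributes at most one defect, and no other deletion creates a defect or a wide layer. If a layer becomes trivial, merging its neighbours preserves the conditions.

To count them, recall that if two kinds of layer have generating functions $F_1-1$ and $F_2-1$, then alternating sequences are counted by $1/(F_1^{-1}+F_2^{-1}-1)$. Put
\[
D_+=a^2+\varphi(1-e_0)-1=\varphi z,\qquad D_-=a^2+\varphi^2-1=\varphi(\varphi-\psi),\qquad\ell=\frac{ac}{D_+}.
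\]
With $t$ marking defects, sum layers have $F_1^{-1}=a(a-tc)$. Sequences without wide layers are therefore counted by $1/(D_+-tac)$, and those with exactly $j$ defects by $\ell^j/D_+$. Permitting wide layers changes the count of defect-free sequences from $1/D_+$ to $1/D_-$. In any other sequence, the part before the first layer with a defect is a defect-free sequence not ending in a sum layer, and the count of these changes from $a^2/D_+$ to $a^2/D_-$. Hence
\begin{equation}\label{eq-A}
[\A_k^\pm]=[\X]+\frac{x^{|\mu|}}{D_\pm}(1+\ell+\dots+\ell^k).
\end{equation}

Conjugation gives $\bar D_+=\psi wc$, $\bar D_-=-\psi(\varphi-\psi)$ and $\bar\ell=1/\lambda$. Put $v_k=x^{-|\mu|}\psi wc\lambda^k$, which lies in $w\OO$ for large $k$. Then
\begin{align*}
v_k\,\delta[\A_k^+]&=(1+\lambda+\dots+\lambda^k)+v_k\bigl(\overline{[\X]}-[\A_k^+]\bigr),\\
v_k\,\delta[\A_k^-]&=-u(1+\lambda+\dots+\lambda^k)+v_k\bigl(\overline{[\X]}-[\A_k^-]\bigr).
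\end{align*}
For every $x_0>\rho$ sufficiently close to $\rho$, we have $\|\lambda\|_{x_0}<1$ and $\|[\A_k^\pm]\|_{x_0}\le\|[\Y]\|_{x_0}<\infty$. So in this norm the two integer series above converge exponentially fast to $1/(1-\lambda)$ and $-u/(1-\lambda)$. In particular, for large $k$ the series $v_k\delta[\A_k^+]$ is a unit of $\OO$ whose inverse has bounded norm. Thus $\delta[\A_k^-]/\delta[\A_k^+]$ lies in $\Lambda$ and tends exponentially to $-u$.

Call $g\in K$ \emph{tame} if $v_k\delta g\in\OO$ for large $k$. The tame series form a $\Lambda$-module. It contains $1$, $c$, $[\Y]$, $c[\Y]$ and every $[\A_j^+]$, and hence contains $y$ by~\eqref{eq-y}. Since $v_{k+1}=\lambda v_k$, for tame $g$ the ratio $\delta g/\delta[\A_k^+]$ lies in $\Lambda$ for large $k$, and it tends exponentially to $0$ if $x_0$ is close enough to $\rho$. All of these ratios have degree $O(k)$ by~\eqref{eq-A}, because multiplication by $\ell$ acts on $K$ as a fixed matrix over $\QQ(x)$. We conclude that Proposition~\ref{prop-cancel} applies to any $\B$ with $\Y\subseteq\B\subsetneq\Sep$, provided that $[\A_1],\dots,[\A_d]$ are tame.

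\emph{The cancellation.} First observe that $[\V\oplus\Y]$ is tame whenever $\V$ is strongly rational. In~\eqref{eq-cut} only $\iota\in\V$ contribute, and the pair $(\V/\iota,\iota\backslash\Y)$ is determined by the patterns of $\iota$ of bounded length. By inclusion--exclusion over subclasses of $\V$, the permutations $\iota$ giving each pair have a rational generating function. Hence $[\V\oplus\Y]\in\Lambda+\Lambda[\Y]$.

Fix $j$ so large that $q=\delta y/\delta[\A_j^+]$ lies in $\Lambda$. By Proposition~\ref{prop-span}, $q$ is a $\ZZ[x,1/x]$-linear combination of $[\V_1],\dots,[\V_r]$ for nonempty strongly rational classes $\V_i$. Choose a sum indecomposable separable $\nu$ outside $\Y$ and all the $\V_i$, and put
\[
\V=(\V_1\cup\dots\cup\V_r)\oplus\Cl(\nu),\qquad\B=\V\oplus\Y.
\]
Then $\V$ is strongly rational and $\B\ne\Sep$. The left quotient $\iota\backslash\B$ is $(\iota\backslash\V)\oplus\Y$ if $\iota\in\V$, and $\iota\backslash\Y$ otherwise. Let $\A_1,\dots,\A_d$ list $\B$, its nonempty left quotients, and the classes
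\[
\G_i=\V_i\oplus(\Cl(\nu)\setminus\{\nu\})\oplus\Y\qquad\text{and}\qquad\G_i'=\G_i\cup(\V_i\oplus\nu\oplus\A_j^+).
\]
We have $[\G_i']-[\G_i]=x^{|\nu|}[\V_i][\A_j^+]$. So all the listed classes have tame generating functions, and $h=q[\A_j^+]$ is a $\ZZ[x,1/x]$-linear combination of these. Proposition~\ref{prop-cancel} now provides a class $\E\supseteq\B\supseteq\J$ with $\delta[\E]=\delta h=\delta y$. In other words, $[\E]-y$ is rational.

Apart from finitely many, the sum indecomposable members of $\E$ are those of $\Y$ and those of $\V\setminus\Y$. Their generating function therefore differs from $y$ by a rational function. It follows that the sum decomposable members of $\E$, and hence its skew indecomposable members, have a rational generating function. The skew closure of $\E$ is the class we seek.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Reversal interchanges sums and skew sums, so Proposition~\ref{prop-step} also holds with their roles exchanged. Applying the two versions alternately gives rational subclasses
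\[
\W_{L^*}=\U_0\subseteq\U_1\subseteq\U_2\subseteq\cdots
\]
of $\Sep$. For even $m$, the class $\U_m$ is sum closed and $\U_{m+1}\supseteq\J(\U_m)$; the mirror statement holds for odd $m$. It suffices to show that for every nonempty separable $\beta$, some $\U_m$ contains $\Sep\cap\Av(\beta)$.

We use induction on $|\beta|$, the case $\beta=1$ being trivial. By symmetry suppose that $\beta=\beta_1\oplus\beta_2$ with $\beta_1,\beta_2$ nonempty. Choose an even $m$ such that $\U_m$ contains $\Sep\cap\Av(\beta_1)$ and $\Sep\cap\Av(\beta_2)$. We claim that every $\pi\in\Sep\cap\Av(\beta)$ lies in $\J(\U_m)$. This is clear if $|\pi|\le1$. Otherwise $\pi$ is $\pi_1\ominus\pi_2$ or $\pi_1\oplus\pi_2$ for shorter permutations, which lie in $\J(\U_m)$ by induction on length. In the first case $\pi\in\J(\U_m)$ by skew closure. In the second, $\pi_1$ avoids $\beta_1$ or $\pi_2$ avoids $\beta_2$, so one of them lies in $\U_m$, and again $\pi\in\J(\U_m)$. Hence $\Sep\cap\Av(\beta)\subseteq\U_{m+2}$, completing the proof.
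\end{proof}

\section{Open problems}

Theorem~\ref{thm-main} shows that the rational subclasses of $\Sep$, unlike the strongly rational ones, cannot be characterised by excluded subclasses. We do not have a structural description of them. The classes produced by the proof are very large, and it would be interesting to know how small the growth rate of a rational class between $\Av(231)$ and $\Sep$ can be.

Our argument also stops short of $\Sep$ itself. Is $\Sep$ contained in a finitely based rational class? More generally, is every class with finitely many simple permutations contained in a rational class with finitely many simple permutations?

\end{document}
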